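\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}

\title{Short proofs of tail estimates for the weights along a geodesic in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider first-passage percolation on $\ZZ^d$ with i.i.d.~nonnegative edge-weights $(t_e)$. Damron, Hanson, Janjigian, Lam, and Shen showed that, for large $M$ and $|x|$, the expected number of edges of weight $>M$ lying on geodesics from $0$ to $x$ is at most of order $e^{-cM}\PP(t_e>M)|x|$. They also gave a complementary lower bound. We give short proofs of both theorems, under the same hypotheses and in slightly stronger form. For the upper bound, a parity argument shows that a heavy edge of a geodesic belongs to a large cluster of fairly heavy edges, and we count these clusters by lowering their weights. This removes the need for chemical distance estimates and greedy lattice animals. For the lower bound, we resample the edges touching one short lattice path.
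\end{abstract}

\section{Introduction}

\subsection{Background and the model}

First-passage percolation (FPP) is the study of the random pseudometric obtained by giving random lengths to the edges of a graph; see the book \cite{ADH17}. An optimal path tends to avoid edges of large weight, and this paper is about how often it fails to do so.

Let $d\geq 2$, and attach to the nearest-neighbor edges of $\ZZ^d$ independent nonnegative weights $(t_e)$, each with distribution function $F$. The \underline{passage time} $T(\pi)$ of a path $\pi$ is the sum of the weights along it, and $T(x,y)$ is the infimum of $T(\pi)$ over paths from $x$ to $y$. A path attaining the infimum is a \underline{geodesic}. Throughout, we assume
\begin{equation}\label{eq: subcritical}
F(0)<p_c,
\end{equation}
where $p_c$ is the critical probability of bond percolation on $\ZZ^d$. Then almost surely any two vertices are joined by a geodesic \cite[Prop.~4.4]{ADH17}. The lower bound requires the condition of van den Berg and Kesten,
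\begin{equation}\label{eq: useful}
F(0)<p_c \quad\text{and}\quad F(r)<\vec{p}_c,
\end{equation}
in which $r=\inf\{s: F(s)>0\}$ and $\vec{p}_c$ is the critical probability of oriented bond percolation on $\ZZ^d$. No moment condition is imposed. As geodesics need not be unique, we use two counts: for an interval $I$, put
\begin{align*}
\overline{N}(0,x,I)&=\#\{e : t_e\in I \text{ and } e \text{ lies on some geodesic from } 0 \text{ to } x\},\\
N_{\min}(0,x,I)&=\min\big\{\#\{e\in\pi : t_e\in I\} : \pi \text{ is a geodesic from } 0 \text{ to } x\big\}.
\end{align*}
We write $|x|$ for the Euclidean norm. All constants depend only on $d$ and $F$.

The first result on such counts is due to van den Berg and Kesten \cite{BK93}. Their edge-modification method shows that, under \eqref{eq: useful}, weights from any set of positive probability appear on a geodesic linearly often in expectation. The method has since been extended to other graphs by Gorski \cite{G22} and to general local patterns by Jacquet \cite{J23}. In the other direction, Damron, Hanson, and Sosoe \cite{DHS15} obtained upper bounds from the theory of greedy lattice animals. Nakajima \cite{N22} found the order of the largest weight on a geodesic for several families of tails. The estimates considered here are the two main theorems of Damron, Hanson, Janjigian, Lam, and Shen \cite{DHJLS}. Their upper bound combines bypasses built from supercritical percolation with a bound for dependent greedy lattice animals, a scheme that also appears in later work such as \cite{CNN23,Ng26}. Our aim is to prove both theorems by elementary arguments.

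\subsection{Main results}

We begin with the upper bound.

\begin{thm}\label{thm: upper}
Assume \eqref{eq: subcritical}. There are $c_1,C_1>0$ such that, whenever $x\in\ZZ^d$ and $F(M)>0$,
\[
\EE\overline{N}(0,x,(M,\infty))\leq C_1\,\frac{1-F(M)}{F(M)}\,\min\left\{(1-F(M/3))^{2d-2}|x|,\ 1+e^{-c_1M}|x|\right\}.
\]
\end{thm}

This implies \cite[Thm.~1.1]{DHJLS}, where the two entries of the minimum are the larger quantities
\[
1+(1-F(M/4))^{2-2/d}|x| \quad\text{and}\quad (1+M^d)(1+e^{-c_1M}|x|),
\]
and where the bound is infinite if $F(M)=0$.

As in \cite{N22,DHJLS}, the starting point is that a heavy edge on a geodesic has no cheap bypass. In \cite{DHJLS}, bypasses are built inside an infinite cluster, using an estimate for paths that avoid this cluster and the theorem of Antal and Pisztora \cite{AP96}. Edges without bypasses are then counted along \emph{all} paths of a given length, which takes a covering lemma and a concentration inequality for dependent variables.

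We need none of these four tools. A deterministic inequality (Lem.~\ref{lem: reroute}) shows that an edge of weight $>M$ on a geodesic belongs to a cluster of heavy edges which either has size at least of order $M$ or separates $0$ from $x$. The same inequality bounds the expected length of a geodesic. We then count heavy clusters along the geodesic itself (Prop.~\ref{prop: count}): if the weights on such a set are lowered, the new geodesic still meets the set, but is independent of the weights that were discarded.

\begin{rem}
The term $1$ in Thm.~\ref{thm: upper} cannot be dropped. For $x\neq 0$, the left side is at least $(1-F(M))^{2d}$, the probability that all edges at the origin have weight $>M$. For a power law tail, this is not exponentially small in $M$.
\end{rem}

Next is the lower bound.

\begin{thm}\label{thm: lower}
Assume \eqref{eq: useful}. There is $C_2>0$ such that, for all large enough $M$ and every $x\in\ZZ^d$,
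\[
\EE N_{\min}(0,x,[M,\infty))\geq \PP(t_e\in[M,2M])^{2}\,\PP(t_e\geq M)^{C_2M}\,|x|.
\]
\end{thm}

This implies \cite[Thm.~1.2]{DHJLS}, which has the exponent $2d$ in place of $2$ and a factor $c|x|/M-C$ in place of $|x|$.

Following \cite{BK93,N22,DHJLS}, we attract the geodesic to a cheap path surrounded by heavy edges. In \cite{DHJLS}, this path crosses a rectangle. It is designed, through a case analysis, to be identifiable after the modification, and further percolation estimates make the rectangles finitely dependent. We instead take any shortest lattice path between two vertices of the geodesic. It need not be identifiable, because overcounting costs only a power of $M$, which $\PP(t_e\geq M)^{C_2M}$ absorbs.

\subsection{Outline of the paper}

Sec.~\ref{sec: length} contains the deterministic inequality and the bound on geodesic length. We prove Thm.~\ref{thm: upper} in Sec.~\ref{sec: upper} and Thm.~\ref{thm: lower} in Sec.~\ref{sec: lower}. Besides the existence of geodesics, each proof quotes one classical estimate on the lower tail of passage times: Lem.~\ref{lem: kesten}, due to Kesten, and Lem.~\ref{lem: BK}, due to van den Berg and Kesten. Both are also taken as known in \cite{DHJLS}.

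The theorems are trivial for $x=0$, so from now on we fix $x\neq 0$. We identify a vertex self-avoiding path with its set of edges, and write $T(A)=\sum_{e\in A}t_e$ for any finite set $A$ of edges. Having fixed an enumeration of all finite paths, we let
\[
\gamma=\text{the first vertex self-avoiding geodesic from } 0 \text{ to } x.
\]

\section{Rerouting and the expected geodesic length}\label{sec: length}

The goal of this section is the following bound.

\begin{prop}\label{prop: length}
Assume \eqref{eq: subcritical}. There is $C_3>0$ such that $\EE\#\gamma\leq C_3|x|$ for all $x\neq 0$.
\end{prop}

A \underline{plaquette} is the set of four edges of a unit square of $\ZZ^d$. Two distinct edges are \underline{neighbors} if some plaquette contains both. An edge lies in $2d-2$ plaquettes, no two of which share any other edge, so it has $\Delta=6d-6$ neighbors. For a set $A$ of edges, let $\partial A$ be the set of edges outside $A$ with a neighbor in $A$. Thus $\#\partial A\leq\Delta\,\#A$.

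The next lemma says that we may use one path inside $A$ and another outside $A$, provided we pay for $\partial A$. Its proof is the cycle space argument of Tim\'ar \cite[Lem.~1]{T13}; see also Babson and Benjamini \cite{BB99}.

\begin{lem}\label{lem: reroute}
If $\alpha,\beta$ are vertex self-avoiding paths from $0$ to $x$ and $A$ is a finite set of edges, then
\[
T(0,x)\leq T(\alpha\cap A)+T(\partial A)+T(\beta\setminus A).
\]
\end{lem}

\begin{proof}
We add sets of edges modulo $2$. Interchanging two consecutive perpendicular steps of a walk adds a plaquette to the sum of its edges, and deleting two consecutive opposite steps does not change this sum. These two moves reduce any closed walk in $\ZZ^d$ to the empty walk, so $\alpha+\beta$ is a sum of finitely many plaquettes. Let $P$ be the sum of those that meet $A$, and let $Q$ be the sum of the others. Put
\[
\eta=\alpha+Q=\beta+P.
\]
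Since $Q\cap A=\emptyset$, the set $\eta$ agrees with $\alpha$ on $A$. Since $P\subset A\cup\partial A$, it agrees with $\beta$ outside $A\cup\partial A$. Hence $\eta\subset(\alpha\cap A)\cup\partial A\cup(\beta\setminus A)$. Adding a plaquette preserves the parity of every degree, so $0$ and $x$ are the only vertices of odd degree in the finite graph $\eta$. They therefore lie in the same component of $\eta$, and $T(0,x)\leq T(\eta)$.
\end{proof}

We will apply this to sets whose boundary edges are light. Shells of light edges have been used as a substitute for moment conditions since the work of Cox and Durrett \cite{CD81} and Kesten \cite{K86}.

\begin{df}\label{def: cluster}
For $L\geq0$, the \underline{cluster} $\cC_L(e)$ of an edge $e$ consists of $e$ and all edges that can be reached from $e$ by stepping from neighbor to neighbor, with every edge after $e$ having weight $>L$.
\end{df}

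The set $\cC_L(e)$ does not depend on $t_e$, and all edges of $\partial\cC_L(e)$ have weight at most $L$. Call a set of $n$ edges an \underline{$n$-animal} if it is connected under the neighbor relation. Then
\begin{equation}\label{eq: witness}
\#\cC_L(e)\geq n \ \Rightarrow\ \text{some $n$-animal } A\ni e \text{ has } t_f>L \text{ for all } f\in A\setminus\{e\}.
\end{equation}
Starting from any of its edges, one can visit all of an $n$-animal in $2(n-1)$ steps by walking around a spanning tree. Therefore
\begin{equation}\label{eq: animals}
\text{each edge belongs to at most } \Delta^{2(n-1)} \text{ different $n$-animals}.
\end{equation}

When $F(s)>0$, write $\rho(s)=(1-F(s))/F(s)$. Fix $M_0>0$ so large that
\begin{equation}\label{eq: M_0}
2\Delta^2\rho(M_0)\leq \frac12,
\end{equation}
and abbreviate $\cC(e)=\cC_{M_0}(e)$. By \eqref{eq: witness} and \eqref{eq: animals}, for integers $n\geq1$,
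\begin{equation}\label{eq: cluster_tail}
\PP(\#\cC(e)\geq n)\leq\left(\Delta^2(1-F(M_0))\right)^{n-1}\leq 2^{1-n}.
\end{equation}
In particular, $\cC(e)$ is almost surely finite and $\EE\#\cC(e)\leq2$.

To pass from passage time to length, we use Kesten's estimate \cite[Prop.~5.8]{K86}.

\begin{lem}[Kesten]\label{lem: kesten}
Assume \eqref{eq: subcritical}. There are $a,c_2,C_4>0$ such that, for each $n\geq1$, the probability that some vertex self-avoiding path starting at $0$ has at least $n$ edges and passage time less than $an$ is at most $C_4e^{-c_2n}$.
\end{lem}

\begin{proof}[Proof of Prop.~\ref{prop: length}]
Fix a path $\beta$ from $0$ to $x$ with $\|x\|_1$ edges, and let $A=\bigcup_{e\in\beta}\cC(e)$. Then $\EE\#A\leq2\|x\|_1$, the set $\beta\setminus A$ is empty, and all edges of $\partial A$ have weight at most $M_0$. Lem.~\ref{lem: reroute} with $\alpha=\gamma$ gives
\[
T(\gamma\setminus A)\leq T(\partial A)\leq M_0\Delta\,\#A.
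\]
If $\widehat{T}$ denotes passage time for the truncated weights $\min\{t_e,M_0\}$, it follows that $\widehat{T}(\gamma)\leq M_0(1+\Delta)\#A$. The truncated weights also satisfy \eqref{eq: subcritical}. Applying Lem.~\ref{lem: kesten} to them, we find
\begin{align*}
\EE\#\gamma&\leq\frac{\EE\widehat{T}(\gamma)}{a}+\sum_{n\geq1}n\,\PP\left(\#\gamma=n,\ \widehat{T}(\gamma)<an\right)\\
&\leq\frac{2M_0(1+\Delta)}{a}\|x\|_1+C_4\sum_{n\geq1}ne^{-c_2n}.
\end{align*}
As $|x|\geq1$, the right side is at most a constant times $|x|$.
\end{proof}

\section{Proof of Thm.~\ref{thm: upper}}\label{sec: upper}

Let $(t_e^\ast)$ be an independent copy of $(t_e)$. To \underline{resample} a deterministic finite set $A$ of edges is to form the weights $(t_e')$ that equal $t_e^\ast$ on $A$ and $t_e$ elsewhere. They have the same law as $(t_e)$ and are independent of $(t_e)_{e\in A}$. We write $T'$ and $\gamma'$ for $T$ and $\gamma$ computed with these weights. A path that avoids $A$ has the same passage time in both configurations, so
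\begin{equation}\label{eq: attract}
T'(0,x)<T(0,x)\ \Rightarrow\ \text{every $T'$-geodesic from $0$ to $x$ uses an edge of } A.
\end{equation}

Fix $M$ with $F(M)>0$, and let
\[
H_e=\{t_e>M \text{ and } e \text{ lies on some geodesic from } 0 \text{ to } x\},
\]
so that $\EE\overline{N}(0,x,(M,\infty))=\sum_e\PP(H_e)$. Both bounds in the theorem come from the next proposition. Its case $n=1$ is the single-edge comparison of \cite[Sec.~3]{DHJLS}; the point is that a whole animal can be treated at once.

\begin{prop}\label{prop: count}
If $F(L)>0$ and $n\geq1$ is an integer, then
\[
\sum_e\PP\left(H_e,\ \#\cC_L(e)\geq n\right)\leq\rho(M)\left(2\Delta^2\rho(L)\right)^{n-1}\EE\#\gamma.
\]
\end{prop}

\begin{proof}
Fix an $n$-animal $A$ and an edge $e\in A$. Resample $A$, and consider the events
\begin{align*}
U&=\{t_e>M, \text{ and } t_f>L \text{ for all } f\in A\setminus\{e\}\},\\
D&=\{t_e^\ast\leq M, \text{ and } t_f^\ast\leq L \text{ for all } f\in A\setminus\{e\}\}.
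\end{align*}
On $H_e\cap U\cap D$, the resampling raises no weight and strictly lowers the weight of an edge on a geodesic. Thus $T'(0,x)<T(0,x)$, and $\gamma'\cap A\neq\emptyset$ by \eqref{eq: attract}. Since $D$ is independent of the original weights and $U$ is independent of the resampled ones,
\[
\PP(H_e\cap U)\,\PP(D)\leq\PP(U,\ \gamma'\cap A\neq\emptyset)=\PP(U)\,\PP(\gamma\cap A\neq\emptyset).
\]
In other words,
\[
\PP(H_e\cap U)\leq\rho(M)\rho(L)^{n-1}\,\PP(\gamma\cap A\neq\emptyset).
\]
Now sum over all $n$-animals $A$ and all $e\in A$. By \eqref{eq: witness}, the left sides add up to at least the sum in the proposition. By \eqref{eq: animals}, $\gamma$ meets at most $\Delta^{2(n-1)}\#\gamma$ of the $n$-animals, and each of them offers $n\leq2^{n-1}$ choices of $e$. This gives the stated bound.
\end{proof}

\medskip
\noindent
{\bf The first bound.} Suppose that $H_e$ occurs. In each of the $2d-2$ plaquettes containing $e$, the other three edges form a bypass of $e$. Their total weight is thus at least $t_e>M$, and one of them has weight $>M/3$. Hence $\#\cC_{M/3}(e)\geq2d-1$. If $F(M/3)\geq1/2$, then Prop.~\ref{prop: count} with $L=M/3$ and $n=2d-1$ gives
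\begin{equation}\label{eq: first}
\sum_e\PP(H_e)\leq\rho(M)\left(4\Delta^2(1-F(M/3))\right)^{2d-2}\EE\#\gamma.
\end{equation}
If $F(M/3)<1/2$, the middle factor on the right exceeds $1$, and \eqref{eq: first} follows from the proposition with $L=M$ and $n=1$.

\medskip
\noindent
{\bf The second bound.} Let $S_e$ be the event that every path from $0$ to $x$ uses an edge of $\cC(e)$. On $H_e\setminus S_e$, there is a vertex self-avoiding path $\alpha$ from $0$ to $x$ that avoids $\cC(e)$. There is also a vertex self-avoiding geodesic $\beta$ containing $e$, because erasing loops from a geodesic removes only edges of weight zero. Lem.~\ref{lem: reroute} with $A=\cC(e)$ yields $T(0,x)\leq T(\partial\cC(e))+T(0,x)-t_e$, and so
\[
M<t_e\leq T(\partial\cC(e))\leq M_0\Delta\,\#\cC(e).
\]
We may therefore apply Prop.~\ref{prop: count} with $L=M_0$ and $n=\lfloor M/(M_0\Delta)\rfloor+1$. By \eqref{eq: M_0},
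\begin{equation}\label{eq: second}
\sum_e\PP(H_e\setminus S_e)\leq\rho(M)\,2^{-\lfloor M/(M_0\Delta)\rfloor}\,\EE\#\gamma.
\end{equation}

It remains to treat $S_e$. Let $m_e$ be the midpoint of $e$. Midpoints of neighbors are within $\ell^\infty$-distance $1$ of each other, so $\cC(e)$ lies in the cube $m_e+[-k,k]^d$ with $k=\#\cC(e)$. As $d\geq2$, the vertices outside a cube induce a connected subgraph of $\ZZ^d$. Thus on $S_e$ this cube contains $0$ or $x$. Using \eqref{eq: cluster_tail} and the independence of $S_e$ and $t_e$, we get
\begin{equation}\label{eq: ends}
\sum_e\PP(H_e\cap S_e)\leq(1-F(M))\sum_e\left(2^{1-\|m_e\|_\infty}+2^{1-\|m_e-x\|_\infty}\right)\leq C_5\,\rho(M),
\end{equation}
where $C_5$ depends only on $d$.

Thm.~\ref{thm: upper} follows from \eqref{eq: first}, \eqref{eq: second}, \eqref{eq: ends}, and Prop.~\ref{prop: length}. \qed

\section{Proof of Thm.~\ref{thm: lower}}\label{sec: lower}

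Assumption \eqref{eq: useful} enters through the following estimate \cite[Lem.~5.5]{BK93}.

\begin{lem}[van den Berg--Kesten]\label{lem: BK}
Assume \eqref{eq: useful}. There are $\delta,c_3>0$ such that
\[
\PP\left(T(u,v)<(r+\delta)\|u-v\|_1\right)\leq e^{-c_3\|u-v\|_1}\quad\text{for all } u,v\in\ZZ^d.
\]
\end{lem}

\noindent
(The weights in \cite{BK93} have finite mean. This is no restriction here, since replacing $t_e$ by $\min\{t_e,r+1\}$ preserves $r$ and \eqref{eq: useful} and can only decrease $T$.)

In this section, distance means $\ell^1$-distance. Set
\[
p=\PP(t_e\geq M),\qquad q=\PP(t_e\in[M,2M]),\qquad n=\lfloor 8M/\delta\rfloor+1,\qquad V=(6n+1)^d.
\]
At most $V$ vertices lie within distance $3n$ of a given vertex. Sums over $(u,v)$ run over ordered pairs of vertices at distance exactly $n$. We assume that $\|x\|_1\geq2n$, and remove this assumption in the last of the three steps below.

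\medskip
\noindent
{\bf Step 1: The geodesic has many slow segments.} Let
\[
W_{u,v}=\{\gamma \text{ visits both } u \text{ and } v, \text{ and } T(u,v)\geq(r+\delta)n\}.
\]
We show by a standard Peierls count that, for $M$ larger than a constant,
\begin{equation}\label{eq: slow}
\sum_{(u,v)}\PP(W_{u,v})\geq\frac{\|x\|_1}{12n}.
\end{equation}

Call a vertex $u$ \underline{fast} if $T(u,v)<(r+\delta)n$ for some $v$ at distance $n$ from $u$, and \underline{slow} otherwise. By Lem.~\ref{lem: BK}, $u$ is fast with probability at most $Ve^{-c_3n}$. This event depends only on edges with both endpoints within distance $n$ of $u$, because a path from $u$ can be stopped when it first reaches distance $n$.

Let $m=\lfloor\|x\|_1/(3n)\rfloor$ and $u_0=0$. For $i=1,\dots,m$, let $u_i$ be the last vertex of $\gamma$ within distance $3n$ of $u_{i-1}$. Since $\|x-u_{i-1}\|_1\geq\|x\|_1-3n(i-1)\geq3n$, the vertex $u_i$ comes after $u_{i-1}$ and is at distance exactly $3n$ from it, while all later vertices of $\gamma$ are farther away. So $u_0,\dots,u_m$ are at distance at least $3n$ from one another.

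This sequence has at most $V^m$ possible values, and for each fixed value the $m+1$ events that its terms are fast are independent. By a union bound over values and over subsets of the terms, the probability that at least half of $u_0,\dots,u_m$ are fast is at most
\[
V^m2^{m+1}\left(Ve^{-c_3n}\right)^{(m+1)/2}\leq\left(2V^{3/2}e^{-c_3n/2}\right)^{m+1}\leq\frac12
\]
once $M$ is large. The expected number of slow vertices on $\gamma$ is therefore at least $(m+1)/4\geq\|x\|_1/(12n)$. Each vertex $u$ of $\gamma$ is at distance at least $n$ from $0$ or from $x$, so $\gamma$ visits some $v$ at distance exactly $n$ from $u$. If $u$ is slow, then $W_{u,v}$ occurs. This proves \eqref{eq: slow}.

\medskip
\noindent
{\bf Step 2: Resampling around one path.} For each pair $(u,v)$, fix any path $\pi$ from $u$ to $v$ with $n$ edges. Let $A_{u,v}$ be the set of edges with at least one endpoint on $\pi$, so that $\#A_{u,v}\leq2d(n+1)$, and let
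\[
G_{u,v}=\{\text{every geodesic from } 0 \text{ to } x \text{ uses an edge of } A_{u,v} \text{ of weight}\geq M\}.
\]
We claim that
\begin{equation}\label{eq: modify}
\PP(G_{u,v})\geq\theta\,\PP(W_{u,v}),\quad\text{where } \theta=F(r+\delta/2)^n\,q^2\,p^{2d(n+1)}.
\end{equation}

Suppose that $W_{u,v}$ occurs. Let $\gamma_1$ be the part of $\gamma$ from $0$ to its first vertex on $\pi$, and let $\gamma_2$ be the part from its last vertex on $\pi$ to $x$. The part in between visits $u$ and $v$, so
\[
T(\gamma_1)+T(\gamma_2)\leq T(0,x)-(r+\delta)n.
\]
The only edges of $\gamma_1\cup\gamma_2$ in $A_{u,v}$ are the last edge of $\gamma_1$ and the first edge of $\gamma_2$, when these exist. Call them \underline{gates}. They are not edges of $\pi$. Now resample $A_{u,v}$ as in Sec.~\ref{sec: upper}, and require that
\begin{enumerate}
\item $t_e^\ast\leq r+\delta/2$ for the edges of $\pi$,
\item $t_e^\ast\in[M,2M]$ for the gates, and
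\item $t_e^\ast\geq M$ for all other edges of $A_{u,v}$.
\end{enumerate}
The gates are determined by the original weights, so conditionally on those weights the three requirements hold with probability at least $\theta$. When they hold, joining $\gamma_1$ to $\gamma_2$ along $\pi$ shows that
\[
T'(0,x)\leq T(\gamma_1)+T(\gamma_2)+4M+\left(r+\frac{\delta}{2}\right)n\leq T(0,x)+4M-\frac{\delta n}{2}<T(0,x).
\]
By \eqref{eq: attract}, every $T'$-geodesic from $0$ to $x$ then visits a vertex of $\pi$. Because $\|x\|_1>n$, at least one of $0$ and $x$ is not on $\pi$. Every such geodesic must thus use an edge with exactly one endpoint on $\pi$, and the new weight of that edge is at least $M$. So $G_{u,v}$ occurs for the resampled weights. These have the same law as the original ones, and \eqref{eq: modify} follows.

\medskip
\noindent
{\bf Step 3: Summing over pairs.} If $e\in A_{u,v}$, then $u$ and $v$ are within distance $n+1$ of each endpoint of $e$. Hence an edge belongs to $A_{u,v}$ for at most $V^2$ pairs. Considering a geodesic that attains $N_{\min}$, we see that
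\[
\sum_{(u,v)}\mathbf{1}_{G_{u,v}}\leq V^2N_{\min}(0,x,[M,\infty)).
\]
Taking expectations and using \eqref{eq: slow} and \eqref{eq: modify} gives
\begin{equation}\label{eq: final}
\EE N_{\min}(0,x,[M,\infty))\geq\frac{\theta}{12nV^2}\,\|x\|_1.
\end{equation}
This also holds if $0<\|x\|_1<2n$. Indeed, the right side is then at most $p^{2d}$, which is the probability that all edges at the origin have weight at least $M$, and on that event $N_{\min}(0,x,[M,\infty))\geq1$.

Finally, $F(r+\delta/2)>0$ by the definition of $r$, while $p\to0$ and $n\to\infty$ as $M\to\infty$. For large $M$ we therefore have $p\leq F(r+\delta/2)$, $p^n\leq1/(12nV^2)$, and $n\leq9M/\delta$. The right side of \eqref{eq: final} is then at least
\[
q^2p^{2n+2d(n+1)}|x|\geq q^2p^{C_2M}|x|,\quad\text{with } C_2=9(4d+2)/\delta.
\]
This proves Thm.~\ref{thm: lower}. \qed

\end{document}
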